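\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MTH}{Main Theorem}
\newtheorem*{Kor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cR}{\mathscr R}
\newcommand{\cT}{\mathscr T}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\un}{\underline{n}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
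\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BGL}{BGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rk}{rk}

\title[Moduli of sheaves on ruled surfaces]{The birational types of moduli spaces of sheaves\\ on irrational ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective surface which is birationally ruled over a curve $C$ of positive genus. We determine the birational type of every irreducible component of every moduli space of stable torsion free sheaves on $X$, with no assumption on the rank, the Chern classes, or the polarization. Up to a projective space, a component is birational to a moduli space of vector bundles on several copies of $C$ glued at a point, possibly decorated by torsion sheaves. For a primitive class, this is a product of symmetric powers of $C$. For large discriminant, exactly two copies of $C$ occur, and the birational type depends only on $C$, the dimension, and the divisibility of the class.
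\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $C$ is a smooth complex projective curve of genus $g\ge 1$ with Jacobian $J$, and $X$ is a smooth projective surface with a morphism $\pi\colon X\to C$ whose general fibre $F$ is a projective line. These are exactly the irrational surfaces of Kodaira dimension $-\infty$. Let $v$ be a class in the numerical Grothendieck group of $X$, with rank $r>0$, Chern classes $c_1,c_2$, and discriminant $\Delta:=2rc_2-(r-1)c_1^2$. Its \emph{depth} $h(v)$ is the largest integer which divides $v$. For an ample divisor $H$, we write $M_H(v)$ for the moduli space of Gieseker $H$-stable sheaves of class $v$. Irreducible components always carry the reduced structure.

The birational type of the analogous spaces is known on curves, by King and Schofield \cite{KS}, and on $\PP^2$, by Schofield \cite{S2}. In both cases it is governed by the depth. In rank two and for large $c_2$, the moduli spaces on rational surfaces are rational \cite{CM}. Rank two bundles on geometrically ruled surfaces and their moduli were described by Hoppe and Spindler \cite{HS}, Brosius \cite{B}, and Qin \cite{Q}. In arbitrary rank, Walter \cite{W} proved that $M_H(v)$ is irreducible or empty if $(K_X+F).H<0$, and Yoshioka \cite{Y} studied the dependence on $H$. To our knowledge, the birational classification on irrational ruled surfaces has remained open in higher rank, even for large $\Delta$. We give it here for all $v$ and $H$.

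We first describe the varieties which occur. Choose a point $p\in C$. For integers $h,k\ge1$ and a possibly empty tuple $\un=(n_1,\dots,n_l)$ of non-negative integers, consider the following data:
\begin{itemize}
\item a vector space $W$ of dimension $h$;
\item vector bundles $V_1,\dots,V_k$ on $C$ of rank $h$ and degree $0$, together with isomorphisms $V_{i}|_p\cong W$;
\item torsion sheaves $B_1,\dots,B_l$ on $C$ of lengths $n_1,\dots,n_l$, together with linear maps $H^0(B_j)\to W$.
\end{itemize}
Entries $n_j=0$ may be omitted. General data have only scalar automorphisms, and we let $N_h(k;\un)$ be their moduli space, a variety defined up to birational equivalence. There is one exception: for $g=k=1$, $\un=0$, and $h>1$, the general bundle decomposes, and we add an endomorphism of $W$ to the data. Thus $N_h(2):=N_h(2;0)$ is the moduli space of bundles of rank $h$ and bidegree $(0,0)$ on the nodal curve $C\cup_pC$, and $N_1(k;\un)$ is birational to $J^k\times\prod_j\Sym^{n_j}C$.

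Finally, contract $X$ to a geometrically ruled surface $X_0$, with total exceptional divisors $e_1,\dots,e_b$. Let $a_i\in\{0,\dots,r-1\}$ be congruent to $-c_1.e_i$ modulo $r$, and put
$$
n(v):=\frac{1}{2r}\Bigl(\Delta-\sum_{i=1}^b a_i(r-a_i)\Bigr).
$$
The symbols $\A^*$ and $\PP^*$ stand for affine and projective spaces whose dimension we do not record.

\begin{MTH}
{\rm i)} For any $v$ and $H$, every irreducible component of $M_H(v)$ is birational to $N_h(k;\un)\times\PP^*$, where $h$ divides $h(v)$ and each $n_j$ is a multiple of $h$ smaller than $gh$.

{\rm ii)} Suppose that $(K_X+F).H<0$ and $M_H(v)\neq\varnothing$, and set $h:=h(v)$. If $r$ divides $c_1.F$ and $n(v)<gh$, then $M_H(v)$ is birational to $N_h(1;n(v))\times\PP^*$. In all other cases, it is birational to $N_h(2)\times\PP^*$.

{\rm iii)} Given any $H$, $r$, and $c_1$, the space $M_H(v)$ is birational to $N_{h(v)}(2)\times\PP^*$ as soon as $\Delta$ is large enough.
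\end{MTH}

Theorem~\ref{precise} reads off the numbers in i) from the general sheaf of the component. Values $k>2$ do occur (Example~\ref{many}).

The proof starts from the Harder--Narasimhan filtration with respect to the fibre class, which is also a basic tool in \cite{B} and \cite{Y}. The stack of filtered sheaves is smooth even where $M_H(v)$ is not. We treat the factors with the methods of King and Schofield \cite{KS} and Hoffmann \cite{H1}, \cite{H2}, and compare bundles of extensions with bundles of linear maps, as Schofield does for quivers \cite{S1}. Two further points have to be settled. The homomorphisms between the factors produce unipotent automorphism groups, which must be removed. Moreover, the depths of the factors and the numbers of their jumping fibres must be combined without multiplying by an affine space.

\begin{Kor}
If $h(v)=1$, then every component of $M_H(v)$ is birational to a product of symmetric powers of $C$ and a projective space, and for large $\Delta$ the space $M_H(v)$ is birational to $J\times J\times\PP^*$. For arbitrary $v$, every component admits a dominant rational map with unirational general fibres to a product of symmetric powers of $C$.
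\end{Kor}

\section{Preparations}

\subsection{Stacks up to birational equivalence}\label{conv}
The stacks in this section are algebraic, reduced, irreducible, and locally of finite type over $\C$. They parametrize linear objects, so every point has a central group $\C^*$ of \emph{scalar} automorphisms. Morphisms are required to respect the scalars, and on a product the scalars act diagonally. A vector bundle has \emph{weight} $w$ if the scalar $t$ acts on it by $t^w$. We identify a vector bundle with its total space.

A property holds \emph{generically} if it holds over a dense open substack, and $\cX\sim\cY$ means that $\cX$ and $\cY$ have isomorphic dense open substacks. We call $\cX$ \emph{toral} if the automorphism group of a general point is a torus, and \emph{simple} if it consists of the scalars. If $\cX\sim\cY$ are simple, then their moduli spaces are birational.

Suppose that $f\colon\cX\to\cY$ is injective on isomorphism classes of $\C$-points and bijective on their automorphism groups. If $f$ is dominant, or if $\dim\cX=\dim\cY$, then $f$ is generically an isomorphism. Indeed, $f$ is representable, and over a smooth chart of $\cY$ it becomes a generically bijective morphism of reduced algebraic spaces in characteristic zero.

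We need the following form of the no-name lemma (compare \cite{S1}, \cite{H2}).

\begin{Lem}\label{noname}
Let $\cX$ be toral.

{\rm i)} Every affine bundle on $\cX$ is generically a vector bundle.

{\rm ii)} Let $P$ and $Q$ be vector bundles on $\cX$. If, at a general point $x$, the $\Aut(x)$-module $P_x$ embeds into $Q_x$, then $P$ is generically a direct summand of $Q$.
\end{Lem}

\begin{proof}
By generic flatness of the inertia, we may assume that $\cX$ is a gerbe over an affine variety, with tori as automorphism groups. Then taking global sections of quasi-coherent sheaves is exact. So affine bundles have sections, and exact sequences of vector bundles split. An equivariant injection $P_x\to Q_x$ lifts to a homomorphism $P\to Q$, and this is injective on the fibres near $x$.
\end{proof}

In particular, two bundles with isomorphic general fibres are generically isomorphic. On a simple stack, bundles of weight zero are generically trivial, and bundles of weight one are generically determined by their rank. If the ranks $a$ and $b$ occur among the latter, then so does $\gcd(a,b)$, by the Euclidean algorithm.

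We say that $\cX$ is \emph{linear over} $\cY$ if, up to $\sim$, it arises from $\cY$ by finitely many passages to a dense open substack or to a vector bundle of weight zero. This relation is transitive. It is preserved by products and by base change along smooth morphisms with irreducible fibres. If $\cY$ is simple, it means that $\cX\sim\cY\times\A^*$.

We write $\Gr_j(P)$ for the bundle of $j$-dimensional subspaces of $P$, and $P^m$ for $P^{\oplus m}$.

\begin{Lem}\label{grass}
Let $W$ be a bundle of weight one and rank $h$ on $\cX$, and let $0<j<mh$. Write $j=qh+j'$ with $0\le j'<h$. If $j'=0$, then $\Gr_j(W^m)\sim\End(W)^{q(m-q)}$. Otherwise, $\Gr_j(W^m)$ is linear over $\Gr_{j'}(W)$.
\end{Lem}

\begin{proof}
A general subspace $U\subset W^q\oplus W^{m-q}$ of dimension $j$ surjects onto $W^q$. It is given by the $j'$-dimensional space $U':=U\cap W^{m-q}$ and an arbitrary linear map $W^q\to W^{m-q}/U'$. If $j'>0$, then a general $U'$ is the graph of a linear map $U''\to W^{m-q-1}$ with $U''\in\Gr_{j'}(W)$.
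\end{proof}

\begin{Lem}\label{divis}
Let $\cX_1,\dots,\cX_s$ be smooth. Assume that $\cX_i$ has a point $x_i$ whose automorphism group contains a copy of $\GL_{h_i}$ with the scalars as its centre. Let $L$ be a vector bundle on a dense open substack of $\prod\cX_i$ which has weight $\pm1$ with respect to each factor. Then $h_1\cdots h_s$ divides $\rk L$.
\end{Lem}

\begin{proof}
Extend $L$ to a coherent sheaf on a quasi-compact neighbourhood of $x=(x_1,\dots,x_s)$ (\cite{LM}, Cor.~15.5), and keep the direct summand which has the same weights as $L$. The cohomology groups of its derived fibre at $x$ are representations of $\prod\GL_{h_i}$ with central weights $\pm1$. By smoothness, the alternating sum of their dimensions is $\rk L$.

A vector in $\Z^h$ with coordinate sum $\pm1$ is not fixed by any non-trivial cyclic shift. Hence $\prod\Z/h_i$ acts freely on the characters of the diagonal torus which occur in these representations. It preserves their multiplicities, so all the dimensions are divisible by $h_1\cdots h_s$.
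\end{proof}

\subsection{Vector bundles on the curve}
Let $\Bun(r,d)$ be the stack of vector bundles of rank $r$ and degree $d$ on $C$, and $\Tors(n)$ the stack of torsion sheaves of length $n$. They are smooth, irreducible, and toral. For $g\ge2$, the stack $\Bun(r,d)$ is simple. For $g=1$, its general point is a sum of $\gcd(r,d)$ pairwise non-isomorphic stable bundles of the same rank and degree \cite{A}.

Put $\cB_h:=\Bun(h,0)$. Let $W$ be the vector bundle on $\cB_h$ with fibre $V|_p$ at $V$, and let $\cB_h^+$ be the total space of $\End(W)$. The stack $\cB_h^+$ is simple for all $g\ge1$.

\begin{Thm}\label{KS}
Let $h=\gcd(r,d)$. Then $\Bun(r,d)\sim\cB_h\times\A^*$. For any $y\in C$, the bundle with fibre $A|_y$ at $A\in\Bun(r,d)$ is generically isomorphic to $W^{r/h}$.
\end{Thm}

For $g\ge2$, the first assertion is the theorem of King and Schofield \cite{KS} in the form given by Hoffmann \cite{H2}. For $g=1$, a Fourier--Mukai equivalence identifies the semistable parts of $\Bun(r,d)$ and $\cB_h$ (\cite{A}; \cite{P}, Ch.~14), and it respects the decompositions into stable summands. In both cases, the second assertion follows from Lemma~\ref{noname}.

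The next result is, for $g\geq 2$, essentially contained in \cite{H1}.

\begin{Prop}\label{hecke}
Let $0<j<mh$ and $h':=\gcd(h,j)$. The stack $\Gr_j(W^m)$ over $\cB_h$ is simple. It is linear over $\cB_{h'}^+$, and hence over $\cB_{h'}$.
\end{Prop}

\begin{proof}
A diagonal matrix which preserves a general non-zero proper subspace is scalar. This proves simplicity. If $h$ divides $j$, then Lemma~\ref{grass} gives the rest. Otherwise, that lemma reduces us to $m=1$.

Send $(V,U\subset V|_p)$ to $V':=\ker(V\to V|_p/U)$ together with the kernel of $V'|_p\to V|_p$. This identifies $\Gr_j(W)$ with $\Gr_{h-j}(V'|_p)$ over $\Bun(h,j-h)$. By Theorem~\ref{KS}, the latter is generically $\Gr_{h-j}(W^{h/h'})$ over $\cB_{h'}\times\A^*$. Since $h'$ divides $h-j$, we conclude with the first case of Lemma~\ref{grass}.
\end{proof}

\subsection{The model stacks}
Suppose that $\cX$ and $\cY$ carry bundles of weight one and rank $h$, i.e., morphisms to $\BGL_h$. We put $\cX*\cY:=\cX\times_{\BGL_h}\cY$. We call $\cX$ \emph{compatibly linear} over $\cY$ if it is linear over $\cY$ and its bundle is generically the pull-back of the one on $\cY$. By base change, if $\cX_i$ is compatibly linear over $\cY_i$, $i=1,2$, then so is $\cX_1*\cX_2$ over $\cY_1*\cY_2$.

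Let $\cQ_h(n)$ be the vector bundle $\Hom(H^0(B),W)$ over $\Tors(n)\times\BGL_h$. The data from the introduction form the smooth irreducible stack
$$
\cN_h(k;\un):=\underbrace{\cB_h*\dots*\cB_h}_{k}*\,\cQ_h(n_1)*\dots*\cQ_h(n_l).
$$
For $k\ge1$, it is simple unless $g=k=1$, $\un=0$, and $h>1$. To see this, note first that an automorphism of general data is determined by its action on $W$. This action is scalar if $g\ge2$. If $g=1$, it is diagonal in the basis given by the summands of $V_1$, and any further non-trivial factor forces it to preserve a general line.

\begin{Lem}\label{restrict}
Let $h=ch'$ and $k\ge0$, and map $\BGL_{h'}$ to $\BGL_h$ by $W'\mapsto W'^{\,c}$. Then $\cN_h(k;\un)\times_{\BGL_h}\BGL_{h'}$ is compatibly linear over $\cN_{h'}(k;\un)$.
\end{Lem}

\begin{proof}
We may assume $c\ge2$ and treat each factor separately. The factor $\cQ_h(n)$ becomes $\Hom(H^0(B),W')^c$, which is a vector bundle over $\cQ_{h'}(n)$.

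The factor $\cB_h$ becomes the stack of triples $(V,W',W'^{\,c}\cong V|_p)$. The isomorphism consists of an injection $W'\to V|_p$ and $c-1$ further general linear maps. So this stack is linear over $\Gr_{h'}(V|_p)$, with $W'$ as the tautological subbundle. By Proposition~\ref{hecke}, the Grassmann bundle is simple and linear over $\cB_{h'}$. By Lemma~\ref{noname}, it is compatibly linear.
\end{proof}

\begin{Lem}\label{lower}
Let $k\ge1$, $0<j<mh$, and $h':=\gcd(h,j)$. Then $\Gr_j(W^m)$ over $\cN_h(k;\un)$ is simple and linear over $\cN_{h'}(k;\un)$.
\end{Lem}

\begin{proof}
Write $\cN_h(k;\un)=\cB_h*\cR$, and let $\cG$ be $\Gr_j(W^m)$ over $\cB_h$. By Proposition~\ref{hecke}, $\cG$ is simple and linear over $\cB_{h'}$. If $W'$ is the bundle coming from $\cB_{h'}$, then $W\cong W'^{\,h/h'}$ generically on $\cG$. Therefore
$$
\cG\times_{\BGL_h}\cR\ \sim\ \cG\times_{\BGL_{h'}}\bigl(\cR\times_{\BGL_h}\BGL_{h'}\bigr),
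$$
and Lemma~\ref{restrict} applies. Simplicity is clear if $\cN_h(k;\un)$ is simple, and is part of Proposition~\ref{hecke} otherwise.
\end{proof}

We say that $\cX$ has \emph{type} $(h;k;\un)$, $k\ge1$, if $h$ divides all the $n_j$ and
$$
\cX\sim\cN_h(k;\un)\times\A^*.
$$
For $k=1$ and $\un=0$, we also allow $\cX\sim\cB_h^+\times\A^*$. We always fix such an equivalence, so that $W$ is generically defined on $\cX$. Then $\cX$ is toral and linear over $\cN_h(k;\un)$. It is simple unless $g=1$, $h>1$, and $\cX\sim\cB_h\times\A^*$. Lemma~\ref{lower} and Proposition~\ref{hecke} give

\begin{Prop}\label{typegrass}
If $\cX$ has type $(h;k;\un)$ and $0<j<mh$, then $\Gr_j(W^m)$ over $\cX$ is simple of type $(\gcd(h,j);k;\un)$.\qed
\end{Prop}

\subsection{Two lemmas on torsion sheaves}

\begin{Lem}\label{trade}
Let $n\ge1$ and $m\ge2$. The vector bundle $\Hom(H^0(B),W)^m$ over $\cB_h\times\Tors(n)$ is simple of type $(\gcd(h,n);1;n)$.
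\end{Lem}

\begin{proof}
Call this stack $\cX$, and put $\cN:=\cN_h(1;n)$ and $h':=\gcd(h,n)$. As $\cN$ is simple, $\cX\sim\cN\times\A^{(m-1)nh}$. This settles the case $h'=h$.

Let $h'<h$. On $\cN$, the bundles $W$ and $H^0(B)$ have weight one and ranks $h$ and $n$. So there is generically a bundle $W'$ of weight one and rank $h'$, and $W\cong W'^{\,h/h'}$. By Lemma~\ref{grass}, the Grassmann bundle $\Gr_{h'}(W)$ over $\cN$ satisfies
$$
\Gr_{h'}(W)\sim\cN\times\A^{h'(h-h')}.
$$
Now $h'(h-h')\le nh\le(m-1)nh$. Hence $\cX\sim\Gr_{h'}(W)\times\A^*$. By Lemma~\ref{lower}, this is linear over the simple stack $\cN_{h'}(1;n)$.
\end{proof}

A torsion sheaf which is long enough can be exchanged for another copy of the curve.

\begin{Lem}\label{long}
If $h$ divides $n$ and $n\ge gh$, then $\cQ_h(n)$ is compatibly linear over $\cB_h$.
\end{Lem}

\begin{proof}
By Lemma~\ref{noname}, the bundles $H^0(B)^\vee$ and $\Ext^1(B,\cO_C)$ on $\Tors(n)$ are generically isomorphic. So $\cQ_h(n)$ is generically the irreducible stack of extensions
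$$
0\lra W\otimes\cO_C\lra V\lra B\lra0.
$$
Consider the open substack where $V$ is locally free and $H^1(V)=0$. It is non-empty, as we may take for $V$ a sum of $h$ general line bundles of degree $n/h\ge g$. It is also open in the vector bundle $\Hom(W,H^0(V))$ over the part of $\BGL_h\times\Bun(h,n)$ where $H^1(V)=0$.

Put $c:=n/h+1-g\ge1$. For general $V$, the $\Aut(V)$-modules $H^0(V)$ and $(V|_p)^c$ are isomorphic. By Lemma~\ref{noname}, our stack is generically that of the tuples $(W,V,\varphi_1,\dots,\varphi_c)$ with $\varphi_i\colon W\to V|_p$. Where $\varphi_1$ is invertible, this is a vector bundle over $\Bun(h,n)\cong\cB_h$, and $W\cong V|_p$.
\end{proof}

\section{Arbitrary polarizations}

\subsection{Sheaves which are semistable on the generic fibre}
Let $\sigma$ be a section of $X_0\to C$. We use the same letter for its pull-back to $X$. The classes
\begin{equation}\label{basis}
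[\cO_X],\quad[\cO_F],\quad[\cO_X(-\sigma)],\quad[\cO_F(-1)],\quad \varepsilon_i:=[\cO_X(e_i)]-[\cO_X]\quad(1\le i\le b)
\end{equation}
form a basis of the numerical Grothendieck group of $X$.

A torsion free sheaf $E$ is \emph{prioritary} if $\Ext^2(E,E(-F_y))=0$ for every fibre $F_y$ of $\pi$. We use Walter's theorem that the stack of prioritary sheaves of a given numerical class of rank $r\ge2$ is smooth and irreducible, if non-empty (\cite{W}, Prop.~2). This is also true in rank one, where the sheaves are parametrized by the product of a component of $\Pic X$ and a Hilbert scheme of points.

Let $\cT(v)$ be the stack of torsion free sheaves of class $v$ whose restriction to the generic fibre has the form $\cO(t)^r$. Since $K_X.F=-2$, Serre duality shows that they are prioritary. The condition is open. So $\cT(v)$, if non-empty, is smooth and irreducible of dimension $-\chi(v,v)$.

\begin{Prop}\label{factor}
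Suppose that $\cT(v)\ne\varnothing$. Then $n(v)$ is a non-negative integer, and $\cT(v)$ has type $(h(v);1;n(v))$. Moreover, the general member $E$ has the following properties.

{\rm i)} The characters by which the torus $\Aut(E)$ acts on $E$ are those by which it acts on $W$.

{\rm ii)} If $n(v)>0$, then the restriction of $E$ to some smooth fibre has the quotient $\cO(t-1)$.
\end{Prop}

\begin{proof}
Twisting by a line bundle changes neither $h(v)$ nor $n(v)$. So we may assume that $t=0$ and $c_1.e_i=-a_i$. Then
$$
v=r[\cO_X]+d[\cO_F]+n[\cO_F(-1)]+\sum a_i\varepsilon_i
$$
for some integers $d$ and $n$, and $h(v)=\gcd(r,d,n,a_1,\dots,a_b)$. Riemann--Roch gives
\begin{equation}\label{dim}
r^2(g-1)+\Delta=-\chi(v,v)=r^2(g-1)+2rn+\sum a_i(r-a_i),
\end{equation}
so that $n=n(v)$. For $E\in\cT(v)$, restriction to the generic fibre and Serre duality show that $H^0$ and $H^2$ of $E(-\sigma)$ vanish. Thus $n=-\chi(E(-\sigma))\ge0$. We proceed by induction on $b$.

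Let $b=0$. For $A\in\Bun(r,d)$ and $B\in\Tors(n)$ a sum of structure sheaves of distinct points $y$, consider the extensions
\begin{equation}\label{ext}
0\lra\pi^*A\lra E\lra\pi^*B(-\sigma)=\bigoplus_y\cO_{F_y}(-1)\lra0.
\end{equation}
They are parametrized by a vector bundle of rank $2rn$ with fibre $\bigoplus_yA|_y\otimes H^0(\cO_{F_y}(1))$. Suppose that all $n$ components of the extension class are non-zero. Then the class does not vanish on any non-zero subsheaf of $\pi^*B(-\sigma)$, so $E$ is torsion free and belongs to $\cT(v)$. We recover \eqref{ext} from $E$, because $A=\pi_*E$. Also, there is no non-zero map from the quotient to the subsheaf. Hence the morphism to $\cT(v)$ is injective on isomorphism classes and bijective on automorphism groups. By \eqref{dim} and Section~\ref{conv}, it is generically an isomorphism.

Put $h_0:=\gcd(r,d)$. For $n=0$, Theorem~\ref{KS} gives the type. For $n>0$, Theorem~\ref{KS} and Lemma~\ref{noname} identify our vector bundle generically with $\Hom(H^0(B),W)^{2r/h_0}$ over $\cB_{h_0}\times\Tors(n)\times\A^*$, and Lemma~\ref{trade} gives the type.

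Let $b>0$, and let $\beta\colon X\to X'$ be the last blow-up, with centre $x$ and exceptional curve $e=e_b$. Write $v=\beta^*v'+a_b\varepsilon_b$. The construction so far yields the general member $E'$ of $\cT(v')$. It is locally free at $x$, because $x$ lies on none of the fibres $F_y$. A subspace $U\subset E'|_x$ of dimension $a_b$ defines a sheaf $E\in\cT(v)$ by
\begin{equation}\label{elm}
\beta^*E'\subset E\subset\beta^*E'(e),\qquad E/\beta^*E'=U\otimes\cO_e(-1).
\end{equation}
We recover $E'=\beta_*E$ and $U$ from $E$. As before, \eqref{dim} shows that $\cT(v)\sim\Gr_{a_b}(E'|_x)$.

The bundle $E'|_x$ is generically $W^{r/h(v')}$. If $\cT(v')$ is simple, this is Lemma~\ref{noname}. If it is not, then $n$ and $a_1,\dots,a_{b-1}$ vanish, $E'$ is the pull-back of $A$, and we use Theorem~\ref{KS}. For $a_b=0$, there is nothing more to prove, and for $a_b>0$, Proposition~\ref{typegrass} gives the type.

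Property ii) is visible in \eqref{ext}. Property i) is trivial if $\cT(v)$ is simple, and follows from Theorem~\ref{KS} if $E=\pi^*A$.
\end{proof}

\subsection{The filtration by the splitting type}
Let $E$ be any torsion free sheaf on $X$. On the generic fibre, it splits as $\bigoplus_{i=1}^s\cO(t_i)^{r_i}$ with $t_1>\dots>t_s$. The Harder--Narasimhan filtration of this bundle extends uniquely to a filtration
$$
0=E_{\le0}\subset E_{\le1}\subset\dots\subset E_{\le s}=E
$$
by saturated subsheaves. If $v_i$ is the class of $E_i:=E_{\le i}/E_{\le i-1}$, then $E_i\in\cT(v_i)$. Let $\cF(v_1,\dots,v_s)$ be the stack of filtered sheaves with factors in $\cT(v_1),\dots,\cT(v_s)$.

For $i<j$, we have
$$
\Ext^2(E_j,E_i)=\Hom(E_i,E_j\otimes K_X)^\vee=0,
$$
because such a homomorphism vanishes on the generic fibre. Hence $\Ext^2(E_j,E_{\le j-1})=0$, and
\begin{equation}\label{tower}
\cF(v_1,\dots,v_j)\lra\cF(v_1,\dots,v_{j-1})\times\cT(v_j)
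\end{equation}
is the vector bundle stack with fibres $[\Ext^1(E_j,E_{\le j-1})/\Hom(E_j,E_{\le j-1})]$. Consequently, $\cF(v_1,\dots,v_s)$ is smooth and irreducible of dimension $-\sum_{i\le j}\chi(v_j,v_i)$.

\begin{Lem}\label{stratum}
Let $\cM$ be an irreducible component of the stack of $H$-stable sheaves of class $v$. Then the general member of $\cM$ has factors of fixed classes $v_1,\dots,v_s$, and $\cM\sim\cF(v_1,\dots,v_s)$.
\end{Lem}

\begin{proof}
The images of the countably many stacks $\cF(v_1,\dots,v_s)$ cover $\cM$, and each is a countable union of constructible sets. So one of them, say that of $\cF$, contains a dense open subset of $\cM$. The stable sheaves form a non-empty open substack of $\cF$. Its image is irreducible and therefore lies in the component $\cM$. As the filtration is canonical, the resulting dominant morphism is injective on isomorphism classes and bijective on automorphism groups.
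\end{proof}

\subsection{The gluing lemma}

\begin{Lem}\label{glue}
Let $\cX_i$ have type $(h_i;k_i;\un_i)$, with bundle $W_i$, $i=1,2$, and let $\cX_3$ be toral or a point. Let $L\neq0$ be a vector bundle on a dense open substack of $\cX_1\times\cX_2\times\cX_3$. Suppose that, at a general point, every character of the automorphism group which occurs in $L$ also occurs in $\Hom(W_2,W_1)$. Then $L\cong\Hom(W_2,W_1)^m$ generically, for some $m\ge1$. The stack $\Hom(W_2,W_1)^m$ over $\cX_1\times\cX_2$ is simple of type
$$
\bigl(\gcd(h_1,h_2);\,k_1+k_2;\,(\un_1,\un_2)\bigr).
$$
\end{Lem}

\begin{proof}
For the first assertion, Lemma~\ref{noname} reduces us to comparing multiplicities of characters. We begin with an observation. If $h$ divides all the $n_j$, then $\cN_h(k;\un)$ has a point with automorphisms $\GL_h$ as in Lemma~\ref{divis}: take $V_i=W\otimes\cO_C$, take for $B_j$ the tensor product of $W$ with a sheaf of length $n_j/h$, and let the linear maps be zero. The same holds for $\cB_h^+$.

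If $\cX_1$ and $\cX_2$ are simple, there is only one character. Restrict $L$ to the slice through a general point of $\cX_3$. Lemma~\ref{divis} shows that $h_1h_2$ divides $\rk L$, as required.

If $\cX_1$ is not simple, then $g=1$, and $W_1$ is the sum of $h_1$ distinct characters, one for each line bundle summand of $V\in\cB_{h_1}$. The monodromy on $\cX_1$ permutes them transitively, so the corresponding eigenspaces of $L$ are isomorphic as representations of the remaining automorphisms. If $\cX_2$ is not simple either, the same applies to it. Then all $h_1h_2$ characters have the same multiplicity in $L$, and each occurs once in $\Hom(W_2,W_1)$. If $\cX_2$ is simple, fix general points of $\cX_1$ and $\cX_3$. Each eigenspace gives a bundle of weight $-1$ on an open substack of $\cX_2$. By Lemma~\ref{divis}, its rank is a multiple of $h_2$, which is the multiplicity in $\Hom(W_2,W_1)$. The remaining case is symmetric.

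We turn to the second assertion. Put $\cN_i:=\cN_{h_i}(k_i;\un_i)$ and $h:=\gcd(h_1,h_2)$. Our stack is linear over the vector bundle $\cY:=\Hom(W_2,W_1)$ on $\cN_1\times\cN_2$. It suffices to show that $\cY$ is linear over
$$
\cN_h(k_1;\un_1)*\cN_h(k_2;\un_2)=\cN_h\bigl(k_1+k_2;(\un_1,\un_2)\bigr),
$$
for this stack is simple.

If $h_1=h_2$, a general map is invertible, and $\cY\sim\cN_1*\cN_2$. If $h_2<h_1$, a general map is injective, so that
$$
\cY\sim\cG\times_{\BGL_{h_2}}\cN_2,\qquad \cG:=\Gr_{h_2}(W_1)\text{ over }\cN_1.
$$
By Lemma~\ref{lower}, $\cG$ is simple and linear over $\cN_h(k_1;\un_1)$. If $W$ denotes the resulting bundle of rank $h$, then the tautological subbundle on $\cG$ is generically $W^{h_2/h}$. Hence
$$
\cY\sim\cG\times_{\BGL_h}\bigl(\cN_2\times_{\BGL_{h_2}}\BGL_h\bigr),
$$
and Lemma~\ref{restrict} finishes the proof. For $h_2>h_1$, argue in the same way with $\Gr_{h_2-h_1}(W_2)$ and its tautological quotient.
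\end{proof}

\subsection{Removing unipotent automorphisms}
By a \emph{unipotent gerbe} we mean a gerbe $\cF\to\cX$ whose relative inertia groups are unipotent. A composition of unipotent gerbes is a unipotent gerbe. Recall that a vector bundle on $\cF$ descends to $\cX$ if the relative inertia acts trivially on it.

\begin{Lem}\label{unip}
Let $\cF\to\cX$ be a unipotent gerbe with relative inertia $R$, where $\cX$ is toral. Let $L$ be a vector bundle on $\cX$, and let $\cA\to\cF$ be an affine bundle under the pull-back of $L$. Then, over a dense open substack of $\cX$, there are a quotient bundle $\overline L$ of $L$ and a unipotent gerbe $\cA\to\overline L$ over $\cX$.
\end{Lem}

\begin{proof}
Since $R$ acts trivially on $L$, it acts on the fibres of $\cA$ by translations, through a homomorphism $R\to L$. In characteristic zero, the image is a linear subspace in each fibre. After shrinking, it is a subbundle $I$, and $I$ descends to $\cX$. Put $\overline L:=L/I$.

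The group $R$ acts trivially on the affine bundle $\cA/I$, so this descends to an affine bundle $\overline\cA$ on $\cX$. Locally on $\cX$, we have $\cA=[A/R]$ for an $L$-torsor $A$, and $\overline\cA=A/I$. Thus $\cA\to\overline\cA$ is a gerbe with relative inertia $\ker(R\to I)$. By Lemma~\ref{noname}, $\overline\cA\cong\overline L$ generically.
\end{proof}

\subsection{The proof of part i) of the Main Theorem}
We prove a more precise statement.

\begin{Thm}\label{precise}
Let $M$ be an irreducible component of $M_H(v)$, and let $v_1,\dots,v_s$ be the classes of the factors of its general member. Put
$$
h:=\gcd\bigl(h(v_1),\dots,h(v_s)\bigr),\qquad k:=s+\#\{\,i\mid n(v_i)\ge gh\,\},
$$
and let $\un$ consist of those $n(v_i)$ which are smaller than $gh$. Then $h$ divides $h(v)$ and all the $n(v_i)$, and $M$ is birational to $N_h(k;\un)\times\PP^*$.
\end{Thm}

\begin{proof}
The divisibilities follow from $v=\sum v_i$ and Proposition~\ref{factor}. By Lemma~\ref{stratum}, we have to study $\cF:=\cF(v_1,\dots,v_s)$, and we know that it is simple.

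We first refine the tower \eqref{tower}. Over the dense open substack where $\Hom(E_j,E_{\le j-1})$ has minimal dimension, the source of \eqref{tower} is a unipotent gerbe over the vector bundle $P:=\Ext^1(E_j,E_{\le j-1})$. Generically, the images $P_i$ of $\Ext^1(E_j,E_{\le i})$ in $P$ are subbundles, and the fibre of $P_i/P_{i-1}$ is a subquotient of $\Ext^1(E_j,E_i)$. The maps $P/P_{i-1}\to P/P_i$ are affine bundles. So $\cF$ is generically obtained from $\prod\cT(v_i)$ by a sequence of steps of two kinds:
\begin{itemize}
\item[(a)] a unipotent gerbe;
\item[(b)] an affine bundle under a vector bundle $L$ whose fibres are, as representations of the automorphism groups, subquotients of $\Ext^1(E_j,E_i)$ for some $i<j$.
\end{itemize}

We claim that each stack in this sequence is generically a unipotent gerbe over a product $\prod_S\cX_S$, indexed by the blocks of a partition of $\{1,\dots,s\}$, with the following properties:
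\begin{itemize}
\item $\cX_S$ has type $\bigl(\gcd_{i\in S}h(v_i);\,\#S;\,(n(v_i))_{i\in S}\bigr)$;
\item $\cX_{\{i\}}=\cT(v_i)$, and $\cX_S$ is simple if $\#S\ge2$;
\item the morphism to $\prod\cT(v_i)$ factors through a product of morphisms $\cX_S\to\prod_{i\in S}\cT(v_i)$.
\end{itemize}
At the start, this is Proposition~\ref{factor}. A step (a) preserves the claim.

Consider a step (b). By the third property, the relative inertia acts trivially on $E_i$ and $E_j$, and hence on $L$. So $L$ descends to $\prod\cX_S$. By Lemma~\ref{unip}, the new stack is generically a unipotent gerbe over a quotient $\overline L$ of $L$. If $\overline L=0$, nothing changes. If $i$ and $j$ lie in the same block $S$, then $\cX_S$ is simple, and the automorphisms of a general point act trivially on $\overline L$. Then $\overline L$ is generically trivial, and we replace $\cX_S$ by $\cX_S\times\A^*$. Finally, let $\overline L\ne0$, $i\in S_1$, and $j\in S_2\neq S_1$. By Proposition~\ref{factor}~i) and the last two properties, the characters in $\Ext^1(E_j,E_i)$ occur in $\Hom(W_{S_2},W_{S_1})$. Lemma~\ref{glue} then gives the claim for the partition in which $S_1$ and $S_2$ are united.

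Apply the claim to $\cF$. Since $\cF$ is simple, the unipotent gerbe is generically an isomorphism, and there is only one block. Thus $\cF$ has type $(h;s;(n(v_1),\dots,n(v_s)))$. By Lemma~\ref{long}, each entry $n(v_i)\ge gh$ can be replaced by one more factor $\cB_h$. Hence $\cF$ is simple of type $(h;k;\un)$. In the exceptional case $g=k=1$, $\un=0$, $h>1$, simplicity forces $\cF\sim\cB_h^+\times\A^*$, in agreement with our definition of $N_h(1;0)$. Passing to moduli spaces proves the theorem.
\end{proof}

\begin{Ex}\label{many}
Let $X=C\times\PP^1$, with $\sigma^2=0$, and let $2\le s\le g$. Choose general line bundles $D_i$ of degree $i$ on $C$, and put $L_i:=D_i\boxtimes\cO(-i)$, $i=1,\dots,s$. By the K\"unneth formula, $\Ext^1(L_{i+1},L_i)$ has dimension $2g$, whereas $\Ext^1(L_i,L_j)=0$ for $i<j$. Let $E$ be an iterated extension with factors $E_i=L_i$ in which no extension of two consecutive factors splits.

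All the $L_i$ have degree zero for $H_0:=F+\sigma$. Let $G\subset E$ be a saturated subsheaf of $H_0$-degree zero. Each of its graded pieces is either zero or equal to $L_i$ outside a finite set. If the piece in $L_{i+1}$ is non-zero, then so is the one in $L_i$, for otherwise their extension would split. So $G$ is one of the $E_{\le j}$. All other non-zero saturated subsheaves have $H_0$-degree at most $-1$, and their degrees on $\sigma$ are bounded above. Since $L_i.\sigma=i$, the bundle $E$ is slope stable for $H_0+\epsilon\sigma$ and small $\epsilon>0$.

The vanishing of $\Ext^1(L_i,L_j)$ for $i<j$ implies that the filtration extends to all small deformations of $E$ (\cite{HL}, Appendix~2.A). So the stable filtered bundles are dense in a component of the moduli space. By Theorem~\ref{precise}, this component is birational to $J^s\times\PP^*$.
\end{Ex}

\section{Polarizations near the fibre class}

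We now prove parts ii) and iii) of the Main Theorem, and the Corollary.

Assume that $(K_X+F).H<0$. By Serre duality, $H$-stable sheaves are prioritary. So their stack $\cM$ is smooth and irreducible of dimension $-\chi(v,v)$. Let $E\in\cM$, and let $F_y$ be a smooth fibre along which $E$ is locally free. Since $\Ext^2(E,E(-F_y))=0$, the map $\Ext^1(E,E)\to\Ext^1(E|_{F_y},E|_{F_y})$ is surjective. Hence the general member of $\cM$ is rigid on the generic fibre (compare \cite{W}). If $r$ divides $c_1.F$, this means $s=1$, and ii) is a special case of Theorem~\ref{precise}.

Suppose that $r$ does not divide $c_1.F$. Then $s=2$, and after a twist we have $t_1=0$ and $t_2=-1$. We must show that $n(v_1)=n(v_2)=0$, and that the number $h$ of Theorem~\ref{precise} equals $h(v)$.

Comparing the dimensions of $\cM$ and $\cF(v_1,v_2)$ gives $\chi(v_1,v_2)=0$. Let $E_i\in\cT(v_i)$ be general. The splitting types and Serre duality show that $\Hom(E_1,E_2)$ and $\Ext^2(E_1,E_2)$ vanish. Therefore $\Ext^1(E_1,E_2)$ vanishes, too. The complex $R\pi_*R\mathscr{H}\!om(E_1,E_2)$ is zero at the generic point of $C$ and has no hypercohomology, so it is zero. By base change,
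$$
\Hom(E_1|_{F_y},E_2|_{F_y})=\Ext^1(E_1|_{F_y},E_2|_{F_y})=0
$$
for every smooth fibre $F_y$. Now use Proposition~\ref{factor}~ii). If $n(v_1)>0$, then some $E_1|_{F_y}$ has the quotient $\cO(-1)$. This maps non-trivially to $E_2|_{F_y}$, because $\chi(E_2|_{F_y}(1))=r_2>0$. If $n(v_2)>0$, then some $E_2|_{F_y}$ has the quotient $\cO(-2)$. So the above $\Ext^1$ surjects onto $\Ext^1(E_1|_{F_y},\cO(-2))$, which has dimension at least $r_1$. Both cases are impossible.

It remains to see that $h(v)$ divides $h$. Put $w:=v/h(v)$ and expand it in the basis \eqref{basis}. The coefficients of $[\cO_X]$ and $[\cO_X(-\sigma)]$ are positive. After a twist by a combination of the $e_i$, the coefficients of the $\varepsilon_i$ lie between $0$ and $\rk w-1$. So $w$ is the class of a vector bundle $G$ which arises by modifications \eqref{elm} from $\pi^*A\oplus\pi^*A'(-\sigma)$ on $X_0$, for suitable bundles $A$ and $A'$ on $C$. On the generic fibre, $G$ has only the summands $\cO$ and $\cO(-1)$. Hence $G^{h(v)}$ is a prioritary sheaf of class $v$, and its automorphism group contains $\GL_{h(v)}$. On the other hand, $W$ is a bundle of weight one and rank $h$ on a dense open part of the smooth irreducible stack of prioritary sheaves. Lemma~\ref{divis} shows that $h(v)$ divides $h$. This proves ii).

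For iii), let $H$ be arbitrary and choose $H':=H+tF$ with $t$ so large that $(K_X+F).H'<0$. For $r\ge2$ and large $\Delta$, the spaces $M_H(v)$ and $M_{H'}(v)$ are non-empty, irreducible, and birational to each other (\cite{HL}, Thm.~4.C.7 and Chapters~5 and~9). For $r=1$, they coincide. Moreover, $n(v)\ge gr\ge gh(v)$ for large $\Delta$. So iii) follows from ii).\qed

\medskip

The first assertion of the Corollary is the case $h=1$ of the Main Theorem, since $J$ is birational to $\Sym^gC$. For the second, map $N_h(k;\un)$ to $J^k\times\prod\Sym^{n_j}C$ by taking the determinants of the $V_i$ and the supports of the $B_j$. After a fixed twist, a general bundle with given determinant is an extension of a fixed line bundle by a trivial bundle. So these bundles occur in a family over an affine space. The remaining data form an open subset of a vector bundle over the product of $k$ such affine spaces. This rational variety dominates the general fibre.\qed

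\begin{Rem}
i) The proof of Theorem~\ref{precise} uses only that stability is an open condition and implies simplicity. The theorem therefore holds for all components of the moduli space of simple torsion free sheaves.

ii) We do not decide when two of the varieties $N_h(k;\un)\times\PP^*$ are birational. In particular, for $h>1$ we make no claim about the rationality of the fibres in the Corollary.
\end{Rem}

\end{document}
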